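\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\Lat}{\mathfrak{T}}
\newcommand{\Dec}{\mathfrak{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Fcb}{\bar{\mathcal{F}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{A short proof of the neighbourhood lattice theorem\\via redundant nodes}
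\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the neighbourhood lattice theorem of Amini, Aragam and Zhou: in a compositional graphoid, the sets in which a node has a given Markov boundary form an interval. The proof uses one lemma, derived directly from the axioms, and produces the interval and both of its endpoints at once. It also shows that on $d$ variables each interval is determined by $d-1$ independence queries fixed in advance, which is optimal. We then give a self-contained proof of the accompanying high-dimensional consistency theorem. Its constants must depend on the lower bound for the residual variances, and we make this dependence explicit.
\end{abstract}

\section{Introduction}

We consider the problem of describing all the conditional independence (CI) relations between one variable $X_j$ and the other coordinates of a random vector $X=(X_1,\dots,X_d)$. \citet{aaz2026} solve this problem for compositional graphoids, a class that contains the usual graph separation models and all regular Gaussians. They group sets of covariates according to the Markov boundary that $X_j$ has within them. Their main structural result (Theorem~3.2 there) says that each group is an interval of subsets, called a \emph{neighbourhood lattice}, and identifies its endpoints. Their algorithms and statistical guarantees rest on this result.

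Their proof first shows that the Markov blankets within a fixed set form an interval. It then compares blankets across different sets, verifies closure under intersection, closure under union and convexity, and finally locates the endpoints. In this paper we write the interval down directly. The complete argument, starting from the axioms, is Appendix~\ref{app:main}.

\subsection{Redundant Nodes: The Idea in Linear Regression}

Suppose that $X$ is a regular Gaussian vector, and regress $X_j$ on $X_S$. A covariate can be useless in two ways: it lies in $S$ and has coefficient zero, or it lies outside $S$ and is uncorrelated with the residual. Both are expressed by the single statement $X_j\indep X_k\mid X_{S\setminus k}$, and we call such a $k$ \emph{redundant}. We may delete redundant covariates of the first kind and insert ones of the second kind, in any combination, and the old fit still solves the normal equations. The sets obtained in this way form an interval.

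The same picture holds in every compositional graphoid, for the following reason. Whether all nodes of a set $A$ are redundant at $S$ depends only on $S\setminus A$. Hence inserting or deleting redundant nodes does not change which nodes are redundant.

\subsection{A Consequence: Learning in High Dimensions}

All the statements that define redundancy at $S$ condition on subsets of $S$. If Markov boundaries are small, low-dimensional regressions therefore determine every CI relation. This is the statistical result that \citet{aaz2026} announce as their Theorem~1.1.

\begin{theorem}[Informal]\label{thm:informal}
Let $X$ be bounded, with a CI structure that is a compositional graphoid whose relative Markov boundaries have size at most $t$. Given at most $t$ variables, suppose that regression functions are $s$-H\"older with $t<2s$, residual variances are bounded below, and dependent pairs have residual correlation at least $\alpha$ in absolute value. Then $n$ samples identify all CI relations with high probability once
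\[
\alpha^2\gtrsim n^{-2s/(2s+t)}+\frac{t\log d}{n}.
\]
\end{theorem}

\subsection{Contributions}

\begin{enumerate}
\item \emph{A short proof of the lattice theorem} (Section~\ref{sec:lat}). We prove all four parts under the original hypotheses. One lemma replaces the seven used in the original proof, and no closure property has to be checked.
\item \emph{Optimal computation of a lattice} (Section~\ref{sec:comp}). The proof gives a procedure with $d-1$ nonadaptive queries, in place of $O(d+|S|^2)$ adaptive ones.
\item \emph{A self-contained consistency proof} (Section~\ref{sec:highdim}). The original proof quotes a tail bound for generalized partial correlations from another work. We use only the inequalities of Hoeffding and Bernstein. We recover the original theorem when residual variances are bounded below, which is how its authors apply it, and show that it cannot hold with constants independent of that bound.
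\end{enumerate}

\subsection{Related Work}

The neighbourhood lattice was introduced for Hilbert space projections by \citet{aaz2017} and for compositional graphoids by \citet{aaz2026}. We cite results of the latter by their numbers in the arXiv version. For graphoids in general see \citet{pearl1988} and \citet{studeny2005}, and for the intersection and composition axioms see \citet{boege2025}.

Several ingredients of our proof have precedents. The cases $A\subseteq U$ and $A\cap U=\emptyset$ of Lemma~\ref{lem:key} are standard reductions to elementary statements; see \citet[Lemma~3]{pena2017}. The first gives the classical pairwise description of a Markov boundary \citep{pearl1988}. Treating insertion and deletion alike is in the spirit of the hyperoctahedral symmetry of gaussoids \citep{boege2019}. Partitions into intervals also arise from nondegenerate violator spaces \citep{gartner2008,brise2011}. There, \citet{kempner2016,kempner2021} obtain intervals $[\mathrm{ex}(S),\varphi(S)]$ whose endpoints correspond to those in~\eqref{eq:formula}. That route again passes through unions, intersections and convexity, and applying it here would require checking the violator axioms first. The saving in our proof comes from allowing $A$ to lie partly inside and partly outside $U$.

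The statistical tools are standard. The test statistic is based on the generalized covariance measure of \citet{shah2020}. The least squares bound is the usual localization and chaining argument \citep{geer2000,wainwright2019}, and the union bound over tests follows \citet{kalisch2007} and \citet{aaz2026}.

\subsection{Notation}

Let $V$ be a set of $d$ nodes and $V_{-j}=V\setminus\{j\}$. We write $k$ for $\{k\}$, $AB$ for $A\cup B$, and $A\triangle B$ for the symmetric difference. The interval $[A,B]$ is $\{U: A\subseteq U\subseteq B\}$. Two sets $U$ and $S$ \emph{agree outside $A$} if $U\setminus A=S\setminus A$, or equivalently if $U\in[S\setminus A,S\cup A]$.

\section{Background}

A \emph{compositional graphoid} on $V$ is a relation $A\indep B\mid C$ on triples of disjoint subsets such that, for all disjoint $A,B,C,D$:
\begin{enumerate}[label=(G\arabic*),leftmargin=45pt,itemsep=0pt]
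\item (Triviality) $A\indep\emptyset\mid C$;
\item (Symmetry) $A\indep B\mid C$ implies $B\indep A\mid C$;
\item (Decomposition) $A\indep BD\mid C$ implies $A\indep B\mid C$;
\item (Weak union) $A\indep BD\mid C$ implies $A\indep B\mid CD$;
\item (Contraction) $A\indep B\mid C$ and $A\indep D\mid BC$ imply $A\indep BD\mid C$;
\item (Intersection) $A\indep B\mid CD$ and $A\indep D\mid BC$ imply $A\indep BD\mid C$;
\item (Composition) $A\indep B\mid C$ and $A\indep D\mid C$ imply $A\indep BD\mid C$.
\end{enumerate}
Examples include separation in undirected, directed and mixed graphs \citep{lauritzen2018} and conditional independence in regular Gaussian vectors \citep{studeny2005}. In Sections~\ref{sec:lat} and~\ref{sec:comp} the relation need not come from a graph or a distribution.

\section{Neighbourhood lattices and redundant nodes}\label{sec:lat}

Fix a compositional graphoid on $V$ and a node $j$.

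\subsection{Markov boundaries and redundancy}

Following \citet{aaz2026}, the \emph{relative Markov boundary} and the \emph{neighbourhood lattice} of $S\subseteq V_{-j}$ are
\[
m(j;S)=\bigcap\{B\subseteq S:\ j\indep S\setminus B\mid B\},\qquad
\Lat_j(S)=\{U\subseteq V_{-j}:\ m(j;U)=m(j;S)\}.
\]
A set is \emph{minimal for $j$} if it equals $m(j;S)$ for some $S$. We study both objects through a third.

\begin{definition}
The set of nodes \emph{redundant} at $U\subseteq V_{-j}$ is
\[
R(U)=\{k\in V_{-j}:\ j\indep k\mid U\setminus k\}.
\]
\end{definition}
\noindent
Note that $k$ ranges over nodes both inside and outside $U$. The next lemma is the only place where the proof of the lattice theorem uses the axioms.

\begin{lemma}\label{lem:key}
For all $A,U\subseteq V_{-j}$,
\begin{equation}\label{eq:key}
A\subseteq R(U)\iff j\indep A\mid U\setminus A.
\end{equation}
\end{lemma}

\subsection{The lattice theorem}

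Parts (a)--(d) below are Theorem~3.2 of \citet{aaz2026}.

\begin{theorem}\label{thm:main}
Let $S\subseteq V_{-j}$ and $m=m(j;S)$. Then
\begin{equation}\label{eq:formula}
\Lat_j(S)=[\,S\setminus R(S),\ S\cup R(S)\,],
\end{equation}
and $R$ is constant on this interval. Moreover:
\begin{enumerate}[(a),itemsep=0pt]
\item $\Lat_j(S)$ is an interval, hence a convex sublattice, of $(2^{V_{-j}},\subseteq)$.
\item $\inf\Lat_j(S)=m$.
\item $\sup\Lat_j(S)=S\cup\{k\in V_{-j}\setminus S:\ k\indep j\mid m\}$.
\item $\Lat_j(S)=\Lat_j(m)$, and $2^{V_{-j}}$ is the disjoint union of the lattices $\Lat_j(m')$ over all $m'$ that are minimal for $j$.
\end{enumerate}
\end{theorem}
\noindent
The lemma and the theorem are proved in Appendix~\ref{app:main}.

\begin{example}
Take separation in the path $1-2-3-4-5-6$, with $j=3$ and $S=\{1,2,5\}$. Node $1$ is cut off from $j$ by $2$, and node $6$ by $5$. No other node is redundant. So $R(S)=\{1,6\}$ and $\Lat_3(S)=[\{2,5\},\{1,2,5,6\}]$.
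\end{example}

\subsection{Reading off conditional independence}

By~\eqref{eq:formula}, $U\in\Lat_j(S)$ means $U\triangle S\subseteq R(S)$. Lemma~\ref{lem:key} turns this into a single CI statement.

\begin{corollary}\label{cor:ci}
For $U,S\subseteq V_{-j}$, we have $U\in\Lat_j(S)$ if and only if $j\indep U\triangle S\mid U\cap S$.
\end{corollary}
\noindent
By symmetry, decomposition and composition, $A\indep B\mid C$ holds exactly when $a\indep B\mid C$ for all $a\in A$. By the corollary, this says that $BC\in\Lat_a(C)$ for all $a\in A$. Thus the \emph{lattice decompositions} $\Dec_j=\{\Lat_j(S):S\subseteq V_{-j}\}$, $j\in V$, determine every CI relation.

\section{Computation}\label{sec:comp}

Suppose that an oracle answers CI queries. There are two procedures for computing $\Lat_j(S)$.

\paragraph{Direct procedure.} For each $k\in V_{-j}$, ask whether $j\indep k\mid S\setminus k$. Return the interval~\eqref{eq:formula}.

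\paragraph{Grow--shrink procedure.} This is Algorithm~1 of \citet{aaz2026}, which builds on \citet{margaritis1999}. Start from $B=\emptyset$, and repeatedly add to $B$ all $k\in S\setminus B$ for which $j\indep k\mid B$ fails, until there are none. Then visit each $k\in B$ once, deleting it if $j\indep k\mid B\setminus k$. Return $[B,\,S\cup\{k\in V_{-j}\setminus S: j\indep k\mid B\}]$.

\begin{proposition}\label{prop:comp}
Both procedures return $\Lat_j(S)$, and ask only queries $j\indep k\mid C$ with $C\subseteq S$. The direct procedure asks $d-1$ queries, and every correct deterministic procedure needs that many in the worst case.
\end{proposition}
\noindent
The proof is in Appendix~\ref{app:comp}. The \emph{$t$-sparse decomposition} $\Dec_j(t)$ consists of the lattices whose least element has size at most $t$. By Theorem~\ref{thm:main} it equals $\{\Lat_j(S):|S|\le t\}$, so it is computed by running either procedure on all such $S$.

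\section{High-dimensional consistency}\label{sec:highdim}

We now replace the oracle by tests based on $n$ independent copies of $X$. For $a,b\in\mathbb R^n$ put $\ip{a,b}_n=\frac1n\sum_i a_ib_i$ and $\norm a_n^2=\ip{a,a}_n$. Inside these expressions, a function of $X$ stands for its vector of sample values.

Let $\Fc$ be a class of functions on $\mathbb R^t$, with $X_S$ padded by zeros when $|S|<t$. Write $f^*_{j|S}=\ex[X_j\mid X_S]$, and let $\hat f_{j|S}$ minimize $\norm{X_j-f(X_S)}_n$ over $f\in\Fc$. As usual, we take for granted that a measurable minimizer exists. The \emph{generalized partial correlation} $\rho(j,k|S)$ is the correlation of $X_j-f^*_{j|S}$ and $X_k-f^*_{k|S}$. Its estimate is
\[
\hat\rho(j,k|S)=\frac{\ip{X_j-\hat f_{j|S},\,X_k-\hat f_{k|S}}_n}{\norm{X_j-\hat f_{j|S}}_n\,\norm{X_k-\hat f_{k|S}}_n},
\]
with $0/0=0$. Let $\widehat\Dec_j(t,\tau)$ be the output of either procedure of Section~\ref{sec:comp}, run on all sets of size at most $t$, when a query $j\indep k\mid C$ is accepted if and only if $|\hat\rho(j,k|C)|\le\tau$. With grow--shrink, this is the estimator of \citet{aaz2026}. The model is also theirs.

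\begin{definition}
The vector $X$ is of class $\mathrm{GPC}_t(\alpha,\sigma,\Fc)$ if, for all distinct $j,k$ and all $S\subseteq V\setminus jk$ with $|S|\le t$:
\begin{enumerate}[(a),itemsep=0pt]
\item $X_j\indep X_k\mid X_S$ or $|\rho(j,k|S)|\ge\alpha$;
\item $f^*_{j|S}\in\Fc$;
\item $\norm{X_j-f^*_{j|S}}_{L^2}\ge\sigma$.
\end{enumerate}
\end{definition}

Let $\Fcb\supseteq\Fc-\Fc$ be star-shaped, that is, closed under multiplication by scalars in $[0,1]$. Let $N_\infty(r,\Fcb)$ be its covering number at radius $r$ in the sup norm. Fix any constant $C_0>0$, and let $\eps_n>0$ satisfy
\begin{equation}\label{eq:entropy}
C_0\int_{\eps_n^2/4}^{\eps_n}\sqrt{\log N_\infty(r,\Fcb)}\,dr\le\sqrt n\,\eps_n^2 .
\end{equation}

\begin{theorem}\label{thm:stat}
Let $X\in[-1,1]^d$ be of class $\mathrm{GPC}_t(\alpha,\sigma,\Fc)$ with $\alpha,\sigma\in(0,1]$, and suppose that its CI relations form a compositional graphoid. There are an absolute constant $c>0$ and a constant $C_1$, depending only on $C_0$, such that if
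\begin{equation}\label{eq:signal}
\alpha^2\sigma^2\ge C_1\Bigl(\eps_n^2+(t+2)\frac{\log d}{n}\Bigr),
\end{equation}
then with probability at least $1-10e^{-cn\alpha^2\sigma^2}$ we have $\widehat\Dec_j(t,\tau)=\Dec_j(t)$ for all $j\in V$ and all $\tau\in[\alpha/4,3\alpha/4]$.
\end{theorem}
\noindent
The proof is in Appendix~\ref{app:stat}.

Theorem~5.1 of \citet{aaz2026} asserts an error probability of at most $C_3e^{-cn\alpha^2}$ under the condition
\begin{equation}\label{eq:original}
C_1\Bigl(\eps_n^2+(t+4)\frac{\log d}{n}\Bigr)\le\alpha^2\le C_2\min\{1,\sigma^2\},
\end{equation}
and the authors then adopt the standing assumption $\sigma=\Omega(1)$. Under that assumption, Theorem~\ref{thm:stat} gives their statement. They describe the constants as absolute, but the constants cannot be independent of $\sigma$, as the first example shows.

\begin{example}[Small residual variance]\label{ex:sigma}
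Fix any positive $C_1,C_2,C_3,c$. Let $d=2$, $t=1$, $\sigma=n^{-2/5}$ and $\alpha=\sqrt{C_2}\,\sigma$. Let $X_1,X_2$ be independent, each taking the values $1$ and $-1$ with probability $\sigma^2/2$ apiece and the value $0$ otherwise. With $\Fc=\Fcb=\{0\}$ and $\eps_n=1/n$, the model assumptions and~\eqref{eq:original} hold for large $n$.

The first observation is $(1,1)$ with probability $\sigma^4/4$. Independently, with probability at least $\frac12-n\sigma^4$, the other observations have at most $4n\sigma^2$ nonzero entries in total and none of them has two. This follows from Markov's inequality and a union bound. When both events occur and $n$ is large,
\[
\hat\rho(1,2|\emptyset)\ge\frac1{1+2n\sigma^2}=\frac{1}{1+2n^{1/5}}>\alpha .
\]
The output for $j=1$ then contains $[\emptyset,\emptyset]$, whereas the only true lattice is $[\emptyset,\{2\}]$. So for large $n$ the error probability is at least $n^{-8/5}/12$, which exceeds $C_3e^{-cn\alpha^2}=C_3e^{-cC_2n^{1/5}}$.
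\end{example}

\begin{example}[H\"older classes]
Let $\Fc$ be a ball in the $s$-H\"older space on $[-1,1]^t$, with $t<2s$, and let $\Fcb$ be the ball of twice the radius. Then $\log N_\infty(r,\Fcb)\lesssim r^{-t/s}$, with a constant depending on $s$, $t$ and the radius \citep{kolmogorov1959}. The integral in~\eqref{eq:entropy} is thus $O(\eps_n^{1-t/(2s)})$, and we may take $\eps_n^2\asymp n^{-2s/(2s+t)}$. If all relative Markov boundaries have size at most $t$, then $\Dec_j(t)=\Dec_j$ for every $j$. Theorem~\ref{thm:stat} and Corollary~\ref{cor:ci} now give Theorem~\ref{thm:informal}.
\end{example}

\section{Discussion}

The lattice theorem follows from the equivalence~\eqref{eq:key}, whose right side does not see how $U$ meets $A$. The same equivalence settles the query complexity of a single lattice. We have not determined the optimal query complexity of the full decomposition. Example~\ref{ex:sigma} shows that some dependence on $\sigma$ is needed in Theorem~\ref{thm:stat}, but we do not claim that~\eqref{eq:signal} is the best possible condition.

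\appendix

\section{Proofs of main results}

\subsection{Proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that $j\indep A\mid U\setminus A$ and $k\in A$. Weak union moves $(A\cap U)\setminus k$ into the conditioning set, and decomposition then gives $j\indep k\mid U\setminus k$.

Conversely, suppose that $j\indep k\mid U\setminus k$ for every $k\in A$. Starting from triviality, merge these statements one at a time, using intersection for those with $k\in U$ and composition for those with $k\notin U$. This gives, respectively,
\[
j\indep A\cap U\mid U\setminus A\qquad\text{and}\qquad j\indep A\setminus U\mid U .
\]
Contraction yields $j\indep A\mid U\setminus A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $B\subseteq U$, the lemma says that $j\indep U\setminus B\mid B$ if and only if $U\setminus B\subseteq R(U)$. Hence
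\begin{equation}\label{eq:bdy}
m(j;U)=U\setminus R(U).
\end{equation}
Next, for any $S,U\subseteq V_{-j}$,
\begin{equation}\label{eq:const}
\text{if $U$ and $S$ agree outside $R(S)$, then $R(U)=R(S)$.}
\end{equation}
Indeed, for $A=R(S)$ the right side of~\eqref{eq:key} is the same statement for $U$ as for $S$, so $R(S)\subseteq R(U)$. Then $U$ and $S$ also agree outside $R(U)$, and exchanging their roles gives $R(U)\subseteq R(S)$.

If $U$ and $S$ agree outside $R(S)$, then $m(j;U)=m$ by~\eqref{eq:bdy} and~\eqref{eq:const}. Conversely, let $m(j;U)=m$. By~\eqref{eq:bdy}, $m$ agrees with $S$ outside $R(S)$ and with $U$ outside $R(U)$. So $R(S)=R(m)=R(U)$ by~\eqref{eq:const}, and $U\setminus R(S)=m=S\setminus R(S)$.

This proves~\eqref{eq:formula}, the constancy of $R$, and (a). Part (b) is~\eqref{eq:bdy}. Part (c) holds because $S\cup R(S)=S\cup R(m)$ and $m\setminus k=m$ for $k\notin S$. Part (d) holds because the lattices are the fibres of $m(j;\cdot)$, and by (b) the fibre over $m$ contains $m$.
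\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}\label{app:comp}

The form of the queries is clear, and the direct procedure is correct by~\eqref{eq:formula}. When the growing phase stops, we have $B\subseteq S\subseteq B\cup R(B)$, so $B$ and $S$ lie in the same lattice. The shrinking phase deletes a node exactly when it lies in $R(B)=R(S)$. It therefore stays in that lattice and ends at its least element $m(j;S)$. The upper endpoint is then correct by Theorem~\ref{thm:main}(c).

For the lower bound, take any $A\subseteq V_{-j}$ and the graph whose only edges join $j$ to the nodes of $V_{-j}\setminus A$. Its separation relation has $R(S)=A$. So $\Lat_j(S)$ has $2^{d-1}$ possible values, and distinguishing them takes $d-1$ binary answers.\qed

\subsection{Proof of Theorem~\ref{thm:stat}}\label{app:stat}

We use two classical inequalities \citep[Chapter~2]{boucheron2013}.
\begin{itemize}
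\item \emph{Hoeffding.} If $w_1,\dots,w_n$ are independent and centred, each confined to an interval of length $2$, then $\pr\bigl(\ip{w,h}_n>x\norm h_n/\sqrt n\bigr)\le e^{-x^2/2}$ for all $h\in\mathbb R^n$ and $x\ge0$.
\item \emph{Bernstein.} If $\operatorname{Var}Y\le v$ and $|Y-\ex Y|\le M$, then the mean of $n$ independent copies of $Y$ differs from $\ex Y$ by more than $\gamma$ with probability at most $2\exp\bigl(-n\gamma^2/(2v+2M\gamma/3)\bigr)$.
\end{itemize}
The fitted functions enter $\hat\rho$ only through their values at the sample points. A fixed-design bound for least squares is therefore enough. Put $\kappa=8+48/C_0$.

\begin{lemma}\label{lem:ls}
Let $X_j\in[-1,1]$ and $f^*_{j|S}\in\Fc$. If $\kappa\eps_n\le\delta\le1$, then
\[
\pr\bigl(\norm{\hat f_{j|S}-f^*_{j|S}}_n>\delta\bigr)\le2e^{-n\delta^2/1152}.
\]
\end{lemma}

\begin{proof}
Condition on the sample values of $X_S$. The noise vector $w=X_j-f^*_{j|S}$ then satisfies the hypotheses of Hoeffding's inequality, and $|w_i|\le2$. Write $\eps=\eps_n<1$, $\Delta=\hat f_{j|S}-f^*_{j|S}$ and $\mathcal G=\{g\in\Fcb:\norm g_n\le\eps\}$. The definition of least squares gives $\norm\Delta_n^2\le2\ip{w,\Delta}_n$. If $\norm\Delta_n>\delta$, then $g=\eps\Delta/\norm\Delta_n$ lies in $\mathcal G$ and has $\ip{w,g}_n>\eps\delta/2$. It suffices to bound the probability that such a $g$ exists.

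Let $r_\ell=2^{-\ell}\eps$ and $N_\ell=N_\infty(r_\ell,\Fcb)$, and let $L$ be the first index with $r_L\le\eps^2$. Since $r_{L+1}>\eps^2/4$, condition~\eqref{eq:entropy} gives
\[
\sum_{\ell=1}^L r_\ell\sqrt{\log N_\ell}\le2\int_{r_{L+1}}^{r_1}\sqrt{\log N_\infty(r,\Fcb)}\,dr\le\frac{2\sqrt n\,\eps^2}{C_0}.
\]
For $g\in\mathcal G$, put $g_0=0$, and for $1\le\ell\le L$ let $g_\ell$ be a nearest point to $g$ in a fixed $r_\ell$-cover of size $N_\ell$. As $g$ varies, $g_\ell-g_{\ell-1}$ takes at most $N_\ell^2$ values, each with $\norm{g_\ell-g_{\ell-1}}_n\le3r_\ell$. Apply Hoeffding's inequality to each value, with $x_\ell=2\sqrt{\log N_\ell}+\ell u$ and $u=\sqrt n\,\delta/24$. The probability that any of these bounds fails is at most $\min\{1,\sum_{\ell\ge1}e^{-\ell u^2/2}\}\le2e^{-u^2/2}$. If none fails, then for every $g\in\mathcal G$,
\[
\ip{w,g}_n\le2r_L+\sum_{\ell=1}^L\frac{3r_\ell x_\ell}{\sqrt n}
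\le\Bigl(2+\frac{12}{C_0}\Bigr)\eps^2+\frac{6\eps u}{\sqrt n}
=\frac{\kappa\eps^2}4+\frac{\eps\delta}4\le\frac{\eps\delta}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Put $\gamma=\alpha/32$, $c=1/(2\cdot1152\cdot32^2)$ and $C_1=\max\{(32\kappa)^2,1/c\}$. Fix distinct $j,k$ and $S\subseteq V\setminus jk$ with $|S|\le t$. Let $a$ and $b$ be the residuals $X_j-f^*_{j|S}$ and $X_k-f^*_{k|S}$, scaled to have unit variance, so that $\rho=\ex[ab]$. Let $\hat a$ and $\hat b$ be the fitted residuals, scaled by the same factors.

Since $|a|,|b|\le2/\sigma$, Bernstein's inequality applies to each of $a^2$, $b^2$ and $ab$, with $v=4/\sigma^2$ and $M=8/\sigma^2$. By~\eqref{eq:signal}, Lemma~\ref{lem:ls} applies with $\delta=\sigma\gamma$. So the five quantities
\[
\bigl|\norm a_n^2-1\bigr|,\quad\bigl|\norm b_n^2-1\bigr|,\quad|\ip{a,b}_n-\rho|,\quad\norm{\hat a-a}_n,\quad\norm{\hat b-b}_n
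\]
are all at most $\gamma$, except with probability at most
\[
6e^{-n\sigma^2\gamma^2/9}+4e^{-n\sigma^2\gamma^2/1152}\le10e^{-2cn\alpha^2\sigma^2}.
\]
When they are, $\norm{\hat a}_n$ is within $2\gamma$ of $1$. The unit vector $\hat a/\norm{\hat a}_n$ is then within $3\gamma$ of $a$, and likewise for $b$. Since $\hat\rho$ is the inner product of these two unit vectors, the Cauchy--Schwarz inequality gives
\[
|\hat\rho-\rho|\le3\gamma+3\gamma(1+\gamma)+\gamma<8\gamma=\alpha/4 .
\]

There are at most $d^{t+2}$ triples $(j,k,S)$, and $d^{t+2}\le e^{cn\alpha^2\sigma^2}$ by~\eqref{eq:signal}. So this bound holds for all of them with probability at least $1-10e^{-cn\alpha^2\sigma^2}$. Now $\rho=0$ when $X_j\indep X_k\mid X_S$, and $|\rho|\ge\alpha$ otherwise. Hence every $\tau\in[\alpha/4,3\alpha/4]$ answers all these queries correctly, and Proposition~\ref{prop:comp} completes the proof.
\end{proof}

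\end{document}
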